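\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition}{Definition}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[]{Single radius spherical cap discrepancy:\\ the radii for which Beck's bound holds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beck proved that any $N$ points on $\mathbb S^d$ have discrepancy at least $cN^{-1/2-1/2d}$ with respect to spherical caps of all radii. For every $d\ge2$ we determine the radii $\theta$ for which caps of that one radius suffice. They are the $\theta=\pi p/2q$ with $p,q$ coprime and $(d-1)(q-p)$ not divisible by $4$. For every other radius there are point sets with discrepancy $o(N^{-1/2-1/2d})$, even in the supremum norm. In particular, no radius suffices when $d\equiv1 \pmod 4$. On the torus $\mathbb T^d$, $d\geq 2$, no radius suffices in any dimension. The point sets follow highly concentrated densities, built from Riesz products, which balls of the given radius can hardly distinguish from a constant.
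\end{abstract}

\maketitle

\section{Introduction and Results}

\subsection{Single Radius Spherical Cap Discrepancy}
Throughout, $d\ge2$, $\lambda=(d-1)/2$, and $\sigma$ is the normalized surface measure on $\mathbb S^d$. The cap $B_\theta(x)=\{y: x\cdot y\ge\cos\theta\}$ has radius $\theta\in(0,\pi)$ and height $t=\cos\theta$. For a set $Z=\{z_1,\dots,z_N\}\subset \mathbb S^d$, let $D_{2,\theta}(Z)$ and $D_{\infty,\theta}(Z)$ be the $L^2(\sigma)$ norm and the supremum norm of
$$x\longmapsto \frac{\#(Z\cap B_\theta(x))}{N}-\sigma(B_\theta(x)).$$
The basic lower bound involves an average over the radius.

\begin{thm}[Beck \cite{beck}]
Every set of $N$ points on $\mathbb S^d$ satisfies
$$\int_0^\pi D_{2,\theta}(Z)^2\sin\theta\,d\theta\ge c_dN^{-1-\frac1d}.$$
\end{thm}

Bilyk, Mastrianni and Steinerberger \cite{BMS} discovered that the average can sometimes be dropped. They proved $D_{2,\theta}(Z)^2\gtrsim N^{-1-1/d}$ when $t$ is \emph{gegenbadly approximable}, meaning that the Gegenbauer polynomials satisfy $|C_n^{\lambda+1}(t)|\gtrsim n^{\lambda}$ for all $n$. Such $t$ can exist only if $d\not\equiv1\pmod4$. Brandolini, Gariboldi, Gigante and Monguzzi \cite{BGGM} extended this to two-point homogeneous spaces and needed the inequality only for large $n$. On the sphere their result covers $\theta=\pi p'/q'$ with $p',q'$ coprime and $4\nmid(d-1)(q'-2p')$.

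The authors of \cite{BMS} asked which radii satisfy the bound, suggested that there might be many more, and singled out $\mathbb S^5$ as the first open dimension. We answer these questions completely.

\begin{definition}
A radius $\theta\in(0,\pi)$ is \emph{admissible} for $\mathbb S^d$ if $2\theta/\pi=p/q$ with coprime positive integers $p,q$, and
$$(d-1)(q-p)\not\equiv0\pmod 4.$$
\end{definition}

\begin{theorem}\label{t.main}
Let $d\ge2$ and $0<\theta<\pi$.
\begin{enumerate}[(i)]
\item If $\theta$ is admissible, then every set of $N$ points on $\mathbb S^d$ satisfies
$$D_{2,\theta}(Z)\ge c_{d,\theta}\,N^{-\frac12-\frac1{2d}}.$$
\item If $\theta$ is not admissible, then there are sets $Z_N\subset\mathbb S^d$ of $N$ points with
$$D_{\infty,\theta}(Z_N)=o\big(N^{-\frac12-\frac1{2d}}\big)\qquad\text{as }N\to\infty.$$
\end{enumerate}
\end{theorem}

The order in (i) is attained, even by $D_{\infty,\theta}$; see \cite{mat95} or Lemma \ref{l.sample} below. Beyond \cite{BMS,BGGM}, part (i) adds the radii with $p$ odd and $(d-1)(q-p)\equiv2\pmod4$. The main contribution is part (ii).

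\begin{example}
On $\mathbb S^2$, Beck's bound holds for the single radius $\theta$ if and only if $\theta=\pi p/2q$ with $p,q$ coprime and $p\not\equiv q\pmod4$. It holds for $t=\sqrt3/2$, which is not gegenbadly approximable in this dimension. It fails for $t=\cos(\pi/10)$, for $t=1/3$, and for all $t$ outside a countable set. On $\mathbb S^5$ it fails for every $t$.
\end{example}

A centrally symmetric set has $D_{2,\pi/2}(Z)=0$. Our next result shows that hemispheres are the only caps for which the discrepancy can be so small.

\begin{theorem}\label{t.all}
If $\theta\ne\pi/2$, then every set of $N$ points on $\mathbb S^d$ satisfies
$$D_{2,\theta}(Z)^2\ge c_{d,\theta}\begin{cases}N^{-1-\frac2{d+1}},& d\not\equiv1\pmod 8,\\ N^{-1-\frac2{d-1}},& d\equiv1\pmod8.\end{cases}$$
\end{theorem}

The previous bound for general radii was $N^{-1-3/d-\varepsilon}$ for almost every $\theta$, due to Brandolini, Gariboldi and Gigante \cite{BGG}; see also \cite{BGGM}.

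\subsection{Balls in the Torus}
Montgomery \cite{mont} proved that any $N$ points in $\mathbb T^2=\mathbb R^2/\mathbb Z^2$ have discrepancy $\gtrsim N^{-3/4}$ for a disk of radius $1/4$ or $1/2$. Whether one radius is enough is recorded as open in \cite{BMS}. On $\mathbb T^d$ with $d\equiv 1\pmod4$ it is not, by the lattice point estimates of Parnovski and Sobolev \cite{PS}. The other dimensions are listed as open in \cite{BCT}. A simple version of our construction settles them.

\begin{theorem}\label{t.torus}
Let $d\ge2$ and $0<\theta\le1/2$. There are sets $Z_N\subset\mathbb T^d$ of $N$ points whose discrepancy with respect to open balls of radius $\theta$ satisfies $D_{\infty,\theta}(Z_N)=o(N^{-1/2-1/2d})$.
\end{theorem}

We close the introduction with three remarks.

\subsubsection{Concentrated densities}
Sampling a slowly varying density $\rho$ with $N$ well spread points produces a squared error of order $N^{-1-1/d}\int\rho^{1-1/d}$. This is small when $\rho$ is concentrated. We therefore look for a concentrated $\rho$ such that $\rho-1$ nearly integrates to zero on every ball of radius $\theta$. On the torus, a Riesz product with frequencies near the zeros of a Bessel function does this. Placing frequencies near those zeros is also the mechanism of \cite{PS}.

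\subsubsection{The effect of curvature}
On the sphere we place Riesz products at spacing $2\theta$ along a great circle, so that neighbors cancel. The circle closes up with the wrong phase precisely when $\theta$ is admissible. The other obstacle is that waves on the sphere focus, and their large amplitudes would destroy positivity. We equalize the amplitudes with Gauss sums, as in the fractional Talbot effect of optics \cite{BK}.

\subsubsection{What remains open}
The construction relies on Kronecker's theorem and gives no rate in Theorem \ref{t.main}(ii) or Theorem \ref{t.torus}. We do not determine the exact order of the minimal discrepancy for non-admissible $\theta\neq\pi/2$.

\section{Lower Bounds: Proof of Theorem \ref{t.main}(i) and Theorem \ref{t.all}}

\subsection{Preliminary Results}
In the rest of the paper, $c$ and $C$ denote positive constants depending only on $d$ and $\theta$. Let $P_n=C_n^\lambda/C_n^\lambda(1)$, and let $d_n\asymp n^{d-1}$ be the dimension of the space of spherical harmonics of degree $n$. Put $\widehat f(n)=\int f(x\cdot y)P_n(x\cdot y)\,d\sigma(y)$ and $f_t=\mathbf 1_{[t,1]}$. The addition formula gives
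$$E_n:=\frac{d_n}{N^2}\sum_{i,j}P_n(z_i\cdot z_j)\in[0,d_n],\qquad D^2:=D_{2,\theta}(Z)^2=\sum_{n\ge1}|\widehat{f_t}(n)|^2E_n.$$
Darboux's formula \cite[Theorem 8.21.8]{szego} states that, locally uniformly in $\tau\in(0,\pi)$,
\begin{equation}\label{e.darboux}
P_n(\cos\tau)=c_\tau n^{-\lambda}\Big(\cos\big((n+\lambda)\tau-\tfrac{\lambda\pi}2\big)+O(1/n)\Big),
\end{equation}
with $c_\tau>0$ continuous in $\tau$. By the Rodrigues formula, $\widehat{f_t}(n)$ is a constant multiple of $C_{n-1}^{\lambda+1}(t)/(n(n+2\lambda)C^\lambda_n(1))$; see \cite{BMS}. Darboux's formula with index $\lambda+1$ then yields
\begin{equation}\label{e.bn}
b_n:=n^{\lambda+1}|\widehat{f_t}(n)|=c\,|\sin(\delta_n/2)|+O(1/n),\qquad \delta_n:=2(n+\lambda)\theta-\lambda\pi.
\end{equation}
Note that $\sum_{1\le n\le L}b_n^2E_n\le L^{d+1}D^2$.

We need a Cassels--Montgomery inequality (compare \cite{BD,mont}) that uses only even degrees.

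\begin{lemma}\label{l.kernel}
For large $L$ there are $\kappa_n\in[0,1]$, vanishing unless $n$ is even and $n\le L$, with $\kappa_0=1$ and $\kappa_n\ge1/4$ for even $n\le c_0L$, such that
$$\Phi(\tau):=\sum_n\kappa_nE_nP_n(\cos\tau)\ge0\quad\text{for all }\tau,\qquad \Phi(0)\ge cL^d/N.$$
\end{lemma}

\begin{proof}
Let $m=\lfloor L/(2d+2)\rfloor$, and let $H(\cos\tau)$ be the multiple of $(\sin m\tau/\sin\tau)^{2d+2}$ with $\widehat H(0)=1$. It is an even nonnegative polynomial of degree at most $L$, and the mean of $\sin^2\tau$ against it is $O(L^{-2})$. For even $n$, Bernstein's inequality gives $1-P_n(\cos\tau)\le Cn^2\sin^2\tau$. Hence $\widehat H(n)\ge1/2$ for even $n\le c_0L$.

Put $\kappa_n=\widehat H(n)^2$, so that $K=H*H=\sum\kappa_nd_nP_n\ge0$. Then $\Phi(\tau)$ is the average of $K(z_i\cdot y)$ over $i,j$ and over the points $y$ at distance $\tau$ from $z_j$. Thus $\Phi\ge0$, and the terms $i=j$ give $\Phi(0)\ge K(1)/N\ge cL^d/N$.
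\end{proof}

\subsection{Proof of Theorem \ref{t.main}(i)}
For even $n$,
$$\frac{\delta_n}2=\frac{\pi}{4q}\big(2np-(d-1)(q-p)\big),$$
and the integer in parentheses is not divisible by $4$. So $|\sin(\delta_n/2)|\ge\sin(\pi/4q)$, and $b_n\ge c$ for all large even $n$. The remaining degrees contribute at most $C$ to $\Phi(0)$. Therefore $cL^d/N\le C+CL^{d+1}D^2$. Take $L$ to be a large multiple of $N^{1/d}$. \qed

\subsection{Proof of Theorem \ref{t.all}}
Passing to complements, we may assume $\theta<\pi/2$. All sums below run over even $n\ge2$. By \eqref{e.bn}, $\delta_n$ is within $C(b_n+1/n)$ of $2\pi\mathbb Z$.

Suppose $d\not\equiv1\pmod8$. Then for $j=1$ or $j=2$ the angle $\alpha=(2j-1)\lambda\pi/2$ has $\cos\alpha\le0$. Choose an integer $k\geq1$ with $\tau:=j\pi-k(\pi-2\theta)\in(0,\pi)$. For even $n$,
$$(n+\lambda)\tau-\lambda\pi/2\equiv k\delta_n+\alpha\pmod{2\pi}.$$
Choose the sign so that $\cos(\alpha\pm y)\le-y/2$ for $0\le y\le1$, and put $\tau'=\tau\pm1/L$. For even $n\le L$, \eqref{e.darboux} gives
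$$\frac{n^\lambda P_n(\cos\tau')}{c_{\tau'}}\le-\frac n{2L}+Cb_n+\frac Cn\le-\frac n{4L}+\frac{CLb_n^2}{n}+\frac Cn\mathbf 1_{n\le C\sqrt L}.$$
Since $\Phi(\tau')\ge0$, it follows that
$$\frac1L\sum_n\kappa_nn^{1-\lambda}E_n\le C\Big(1+L^{\lambda+2}D^2+\sum_{n\le C\sqrt L}n^{-\lambda-1}E_n\Big).$$
Let $s_l=2^{-l\lambda}\sum_{2^{l-1}<n\le2^l}E_n$. Taking $L=2^l/c_0$, we get for large $l$
$$s_l\le C\Big(1+2^{l(\lambda+2)}D^2+\sum_{i\le l/2+C}2^{-i}s_i\Big).$$
Since $\sum 2^{-i}<\infty$, induction shows that $s_l\le C$ as long as $2^{l(\lambda+2)}D^2\le1$. For such $l$ and $L=2^l$ we obtain $cL^d/N\le\Phi(0)\le CL^\lambda$. This is false when $L$ is a large multiple of $N^{2/(d+1)}$. For that $L$ we must have $D^2>L^{-\lambda-2}\ge cN^{-1-2/(d+1)}$.

Suppose $d\equiv1\pmod 8$, so that $4\mid\lambda$. The function $\Phi(\tau)\sin^{d-1}\tau$ is a nonnegative trigonometric polynomial of degree $O(L)$ with constant integral. Its $j$-th derivative is therefore $O(L^{j+1})$, and so $\Phi^{(\lambda)}(2\theta)=O(L^{\lambda+1})$. Formula \eqref{e.darboux} may be differentiated, because $(C_n^\lambda)'=2\lambda C_{n-1}^{\lambda+1}$. For large $n$ this gives
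$$\partial_\tau^\lambda P_n(\cos\tau)\big|_{\tau=2\theta}=c\,(\cos\delta_n+O(1/n))\ge c\,(\tfrac12-Cb_n^2).$$
Hence $cL^d/N\le\Phi(0)\le CL^{\lambda+1}+CL^{d+1}D^2$. Take $L$ to be a large multiple of $N^{1/\lambda}$. \qed

\section{From Densities to Point Sets}

In this section the space is $\mathbb S^d$ or $\mathbb T^d$, with invariant probability measure $\sigma$. On the torus, integrals over balls are taken in $\mathbb R^d$, with periodic integrands.

\begin{definition}
An \emph{$(\varepsilon,\Lambda)$-density} is a $C^1$ probability density $\rho$ such that
\begin{enumerate}[(a)]
\item $\int\rho^{2/3}\,d\sigma\le\varepsilon$;
\item $|\nabla\rho|\le\Lambda$;
\item $\big|\int_{B_\theta(x)}(\rho-1)\,d\sigma\big|\le\varepsilon\Lambda^{-\lambda-1}$ for all $x$;
\item $\big|\int_{B_\vartheta(x)}(\rho-1)\,d\sigma\big|\le\varepsilon\Lambda^{-1}$ for all $x$ and all $\vartheta$ with $|\vartheta-\theta|\le1/\Lambda$.
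\end{enumerate}
\end{definition}

\begin{proposition}\label{p.transfer}
Suppose that for every $\varepsilon>0$ an $(\varepsilon,\Lambda)$-density exists for all sufficiently large $\Lambda$. Then there are sets $Z_N$ of $N$ points with $D_{\infty,\theta}(Z_N)=o(N^{-1/2-1/2d})$.
\end{proposition}

The proof follows Matou\v sek's method of partial coloring and chaining \cite{mat95}, in a size-sensitive form similar to Ezra's \cite{ezra}. We quote two results.

\begin{thm}[Haussler \cite{haussler}; see {\cite[Lemma 5.14]{matbook}}]
Suppose that a system of subsets of an $m$-point set has at most $Cl^d$ traces on any $l$ points. Then a subfamily whose pairwise symmetric differences have size at least $s$, $1\le s\le m$, has at most $C'(m/s)^d$ members.
\end{thm}

This applies to balls of one fixed radius. Indeed, the centers vary in a $d$-dimensional space, in which $l$ spheres determine $O(l^d)$ sign patterns.

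\begin{thm}[Lovett and Meka {\cite[Theorem 4]{LM}}]
Let $v_j\in\mathbb R^m$, $\xi_0\in[-1,1]^m$ and $t_j\ge0$, with $\sum_j e^{-t_j^2/16}\le m/16$. Then some $\xi\in[-1,1]^m$ has at least $m/2$ coordinates equal to $\pm1$ and satisfies $|\langle\xi-\xi_0,v_j\rangle|\le t_j\|v_j\|_2$ for all $j$.
\end{thm}

(In \cite{LM} these coordinates are arbitrarily close to $\pm1$; the form above follows by compactness.) We say that a ball \emph{cuts} a set if the set meets both the ball and its complement.

\begin{lemma}\label{l.sample}
Let $\mu_1,\dots,\mu_n$ be probability measures carried by sets $S_1,\dots,S_n$, and suppose that each ball of radius $\theta$ cuts at most $\kappa$ of the $S_i$. Then there are $z_i\in S_i$ such that every such ball $B$ satisfies
$$\Big|\sum_i(\mathbf 1_B(z_i)-\mu_i(B))\Big|\le1+C\Psi(n,\kappa),\qquad\Psi(n,\kappa)=\big(n^{1-\frac1d}\min(\kappa,n^{1-\frac1d})\big)^{\frac14}.$$
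If the $\mu_i$ have no atoms, the $z_i$ can be taken distinct and outside any given finite set.
\end{lemma}

\begin{proof}
First consider $n$ pairs $(y_i,y_i')$, at most $\kappa$ of which are cut by any ball. Put $v_B=(\mathbf 1_B(y_i)-\mathbf 1_B(y_i'))_i$. We claim that there is $\xi\in\{\pm1\}^n$ with $|\langle\xi,v_B\rangle|\le C\Psi(n,\kappa)$ for all $B$.

Start from $\xi=0$. Suppose that $m$ coordinates of $\xi$ are not yet $\pm1$, and restrict the vectors $v_B$ to these. Let $\mathcal V_j$ be a maximal subset of $\{v_B\}\cup\{0\}$ that contains $0$ and has pairwise squared distances at least $2^j$. Then $\mathcal V_0$ contains all the vectors, and $\mathcal V_j=\{0\}$ for $2^j>\min(\kappa,m)$. Join each element of $\mathcal V_j$ to a nearest element of $\mathcal V_{j+1}$, and call the difference a link of level $j$. Each $v_B$ is a sum of links, one for each level with $2^j\le\min(\kappa,m)$. A link of level $j$ has squared length less than $2^{j+1}$. With $s=m^{1-1/d}$, Haussler's theorem bounds the number of these links by $C(m/2^j)^d=Cm(s/2^j)^d$.

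Give the links of level $j$ the threshold $K(s/2^j)^{1/4}$ if $2^j\le Ks$, and $0$ otherwise. For a large constant $K$ the Lovett--Meka condition holds. So we can fix half of the $m$ coordinates while changing each $\langle\xi,v_B\rangle$ by at most
$$\sum_{2^j\le\min(\kappa,Ks)}K(s/2^j)^{1/4}2^{(j+1)/2}\le C\big(m^{1-\frac1d}\min(\kappa,n^{1-\frac1d})\big)^{1/4}.$$
Iterating gives a geometric series, which proves the claim.

By the Vapnik--Chervonenkis theorem, for large $l$ a random sample of $2^l$ points from $\mu_i$ approximates $\mu_i$ on all balls to within $1/n$, with high probability. Fix such a sample for each $i$. We halve all the samples $l$ times. When each has $2^{j+1}$ points, pair the points within each sample. This gives $2^jn$ pairs, at most $2^j\kappa$ of which are cut by any ball. Keep one point from each pair, as dictated by the claim. The sum of the normalized counting measures changes on each ball by at most $C2^{-j}\Psi(2^jn,2^j\kappa)\le C2^{-j/2}\Psi(n,\kappa)$. Sum over $j$. The last assertion holds almost surely for the initial samples.
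\end{proof}

\begin{proof}[Proof of Proposition \ref{p.transfer}]
Fix a small $\delta>0$. Let $\varepsilon=\delta^{d+1}$ and $\Lambda=N^{1/d}$, and let $\mu=\rho\,\sigma$ for an $(\varepsilon,\Lambda)$-density $\rho$. Partition the space into cells $S$ of diameter at most $\delta/\Lambda$ and measure $\sigma(S)\asymp\delta^d/N$. Write $N\mu$ as a sum of $N$ probability measures as follows. For each cell take $\lfloor N\mu(S)\rfloor$ copies of the normalized restriction of $\mu$ to $S$. What is left has integer mass $n_2$, and we split it into $n_2$ equal parts.

A cell that is cut by $B_\theta(x)$ lies between the spheres of radii $\theta\pm\delta/\Lambda$ about $x$. By (d), this shell has $\mu$-measure at most $C\delta/\Lambda$. So Lemma \ref{l.sample} applies to the first family with $\kappa=C\delta N^{1-1/d}$.

By (b), for every $y\in S$,
$$\min(1,N\mu(S))\le N\sigma(S)\delta+\big(N\sigma(S)\rho(y)\big)^{2/3}\le N\sigma(S)\big(\delta+C\delta^{-d/3}\rho(y)^{2/3}\big).$$
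Averaging over $y$, summing over $S$ and using (a) gives $n_2\le C\delta N$. Apply Lemma \ref{l.sample} to the second family with $\kappa=n_2$. Together with (c), we obtain $N$ distinct points with
$$N D_{\infty,\theta}(Z)\le2+C\big(\delta^{\frac14}+\delta^{\frac12-\frac1{2d}}+\varepsilon\big)N^{\frac12-\frac1{2d}}.$$
Since $\delta$ is arbitrary, the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{t.torus}}

Let $\mathcal P=\mathcal P_J$ be the set of nonzero $\nu\in\{0,\pm1\}^J$ whose last nonzero entry is $1$. No two of these vectors are parallel. With $|\nu|$ denoting the number of nonzero entries, the Riesz product is
\begin{equation}\label{e.riesz}
F(\xi)=\prod_{l=1}^J(1+\cos\xi_l)=1+2\operatorname{Re}\sum_{\nu\in\mathcal P}2^{-|\nu|}e^{i\nu\cdot\xi}.
\end{equation}
The mean of $F^{2/3}$ is $\gamma^J$, where $\gamma=\frac1{2\pi}\int_0^{2\pi}(1+\cos u)^{2/3}du<1$. Given $\varepsilon$, fix $J$ with $2\gamma^J\le\varepsilon$.

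\subsection{Choice of frequencies}
Approximating $F^{2/3}$ by trigonometric polynomials, we find an integer $a\ge3$ such that $F^{2/3}$ has mean at most $2\gamma^J$ on every closed curve $u\mapsto\xi+u(a,a^2,\dots,a^J)$. Consider the integer vectors $k_l=(Xa^l,y_l,0,\dots,0)$, $1\le l\le2J$. For $\nu\in\mathcal P_{2J}$, the vector $k_\nu=\sum\nu_lk_l$ satisfies
$$|k_\nu|^2=X^2A_\nu^2+Y_\nu^2,\qquad A_\nu=\sum\nu_la^l\ne0,\quad Y_\nu=\sum\nu_ly_l.$$
Avoiding finitely many hyperplanes, choose the $y_l$ so that the ratios $|Y_\nu/A_\nu|$ are nonzero and distinct. Take distinct large primes $p_\nu\equiv1\pmod4$. By the Chinese remainder theorem, there is $X>0$ such that each $p_\nu$ divides $|k_\nu|^2$ exactly once. Then $p_\nu$ divides no other $|k_{\nu'}|^2$, since it does not divide $A_\nu^2Y_{\nu'}^2-A_{\nu'}^2Y_\nu^2$. The numbers $|k_\nu|^2$ thus have distinct squarefree parts, so the $|k_\nu|$ are linearly independent over $\mathbb Q$.

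In particular, the rational spans of the lengths formed from $k_1,\dots,k_J$ and from $k_{J+1},\dots,k_{2J}$ meet only in $0$. One of them omits $1/\theta$. Keep that half and rename it $k_1,\dots,k_J$. Now $1$ and the numbers $2\theta|k_\nu|$, $\nu\in\mathcal P_J$, are linearly independent over $\mathbb Q$.

\subsection{The density}
For $\ell\in\mathbb N$ let $\rho(x)=F(2\pi\ell k_1\cdot x,\dots,2\pi\ell k_J\cdot x)$. This is a probability density, and integrating first in $x_1$ gives (a). We have $|\nabla\rho|\le C_J\ell$ with $C_J$ independent of $\ell$. The asymptotics of the Bessel function $J_{d/2}$ give, for $\vartheta$ near $\theta$,
$$|\widehat{\mathbf 1_{B_\vartheta}}(\xi)|\le C|\xi|^{-\lambda-1}\big(|\sin(2\pi\vartheta|\xi|-\lambda\pi/2)|+|\xi|^{-1}\big).$$
For any $\varepsilon'>0$, Kronecker's theorem shows that the integers $\ell$ with
$$|\sin(2\pi\theta\ell|k_\nu|-\lambda\pi/2)|\le\varepsilon'\quad\text{for all }\nu\in\mathcal P$$
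have bounded gaps. For large $\Lambda$, pick one in $[\Lambda/2C_J,\Lambda/C_J]$. Then (b) holds, (c) holds if $\varepsilon'$ was chosen small enough, and (d) holds because $\lambda>0$. Proposition \ref{p.transfer} completes the proof. \qed

\section{Construction on the Sphere: Proof of Theorem \ref{t.main}(ii)}

We construct $(\varepsilon,\Lambda)$-densities for non-admissible $\theta$. There is a large frequency parameter $L$, and we put $r=L^{-2/5}$. Thus
$$Lr^2\to\infty,\qquad Lr^3\to0,\qquad\sqrt L\,r^2\to0.$$
Asymptotic notation in $L$ and $r$ refers to $L\to\infty$ with all other parameters fixed, and may depend on them. The constants $c,C$ and those in $O(h)$ below depend only on $d$ and $\theta$.

\subsection{Wave packets}
Fix a nonnegative $g\in C_c^\infty(-1,1)$ with integral $1$, and write $g(\omega)=\prod g(\omega_l)$ for vectors. Let $\phi_k=\phi_0+k\theta$, and assume $s_k:=|\sin\phi_k|\ne0$ for all $k$. Let $U_k$ be the cap of radius $10dr$ about $(\cos\phi_k,\sin\phi_k,0)\in\mathbb R^2\times\mathbb R^{d-1}$.

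For $a\in\mathbb R^{d-1}$ with $|a|_\infty\le2r$, let $O_a$ be the rotation through the angle $|a|$ that moves $(1,0,0)$ toward $(0,0,a)$. On $U_k$ we use polar coordinates $(\phi,\omega)=(\phi^a,\omega^a)$ near $(\phi_k,0)$, defined by
$$x=O_a\big(\cos\phi,\ \sin\phi\sqrt{1-|\omega|^2},\ \omega\sin\phi\big).$$
If $x'$ denotes the last $d-1$ coordinates of $x$, then on $U_k$
\begin{equation}\label{e.coord}
\phi^a=\phi^0+O(r^2),\qquad\omega^a=\frac{x'-a\cos\phi_k}{\sin\phi_k}+O(r^2).
\end{equation}
Define phases by $\zeta_0=1$ and $\zeta_{k+1}=\zeta_k\exp\big(\frac{i\pi\lambda}2\sgn(\sin\phi_k\sin\phi_{k+1})\big)$. For $m>0$ and $\eta\in\mathbb R^{d-1}$, let
$$W_k[a,m,\eta]=\frac{\zeta_k}{s_k^{\lambda}}\,g\Big(\frac{\phi-\phi_k}r\Big)g\Big(\frac\omega r\Big)\exp i\Big(Lm(\phi-\phi_k)+\sqrt L\,\eta\cdot\omega+\frac{|\eta|^2}{2m}\cot\phi_k\Big).$$
This function is supported within $4\sqrt d\,r$ of the center of $U_k$.

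\begin{lemma}\label{l.wave}
The following hold uniformly in $a$, $x$ and $|\vartheta-\theta|\le1/L$. First, $\int W_k\,d\sigma=O(L^{-\infty})$. Second, $\int_{B_\vartheta(x)}W_k\,d\sigma$ is $O(L^{-\lambda-1})$ for $x\in U_{k-1}\cup U_{k+1}$ and $O(L^{-\infty})$ otherwise. Third, with $c_*=(2\pi\sin\theta)^\lambda/|\mathbb S^d|$,
$$\int_{B_\theta(x)}W_k\,d\sigma=\frac{c_*}{i(Lm)^{\lambda+1}}\big(W_{k-1}(x)-W_{k+1}(x)\big)+o(L^{-\lambda-1}).$$
\end{lemma}

\begin{proof}
Write $W_k=be^{iS}$, where $S$ is the phase above, so that $\partial_\phi S=Lm$. Repeated integration by parts in $\phi$ gives $W_k=\operatorname{div}(\tilde be^{iS}\nabla\phi)$ up to any prescribed negative power of $L$. Here $iLm\tilde b=b+O(1/(Lr))$, and each derivative of $\tilde b$ costs a factor $1/r$. This proves the first claim, and reduces the integral over a cap to the flux of $\tilde be^{iS}\nabla\phi$ through its boundary.

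Let $x\notin U_{k-1}\cup U_{k+1}$, and let $y$ be a boundary point in the support. The meridian through $y$ makes an angle at least $r$ with the normal. Otherwise $x$ would be within $2r$ of one of the points $(\phi(y)\pm\theta,\omega(y))$, and hence in $U_{k\pm1}$. So the tangential gradient of $S$ is $\gtrsim Lr$, as $\sqrt L=o(Lr)$. Each integration by parts on the boundary gains a factor $1/(Lr^2)=L^{-1/5}$, and the flux is $O(L^{-\infty})$.

Now let $x\in U_{k-\iota}$, $\iota=\pm1$, have coordinates $(\phi_x,\omega_x)$. For $y=(\phi,\omega)\in U_k$,
$$x\cdot y=\cos(\phi-\phi_x)-\tfrac12\sin\phi_x\sin\phi\,|\omega-\omega_x|^2+O(r^4).$$
In $U_k$ the boundary of $B_\vartheta(x)$ is therefore the graph
$$\phi=\phi_x+\iota\vartheta+\tfrac H2|\omega-\omega_x|^2+O(r^3),\qquad H=-\iota\,\frac{\sin\phi_{k-\iota}\sin\phi_k}{\sin\theta}.$$
The flux element on this graph is $\iota|\mathbb S^d|^{-1}s_k^{2\lambda}(1+O(r))\,d\omega$. The term $O(r^3)$ contributes $o(1)$ to the phase, together with all derivatives in $\omega/r$, so we move it into the amplitude. The remaining phase is quadratic in $\omega$, with Hessian $LmH$ times the identity and critical point $\omega_x+O(L^{-1/2})=\omega_x+o(r)$. Since $Lr^2\to\infty$, stationary phase shows that the flux is $O(L^{-\lambda-1})$. For $\vartheta=\theta$ it equals
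\begin{multline*}
\frac{\iota\,\zeta_k s_k^\lambda}{iLm|\mathbb S^d|}\Big(\frac{2\pi}{Lm|H|}\Big)^\lambda e^{\frac{i\pi\lambda}2\sgn H}\,g\Big(\frac{\phi_x-\phi_{k-\iota}}r\Big)g\Big(\frac{\omega_x}r\Big)\\
\times\exp i\Big(Lm(\phi_x-\phi_{k-\iota})+\sqrt L\,\eta\cdot\omega_x+\frac{|\eta|^2}{2m}\Big(\cot\phi_k-\frac1H\Big)\Big)+o(L^{-\lambda-1}).
\end{multline*}
Finally, $\cot\phi_k-1/H=\cot\phi_{k-\iota}$, $\ s_k/|H|=\sin\theta/s_{k-\iota}$, and $\zeta_ke^{i\pi\lambda\sgn H/2}=\zeta_{k-\iota}$.
\end{proof}

\subsection{Choice of parameters}
Let $h>0$ be small. Let $J$ be the least integer with $\gamma^J\le h^{d+1}$, and let $F$ and $\mathcal P$ be as in \eqref{e.riesz}. Put
$$A=3^{J+1},\qquad\Lambda=8^JL/h.$$
We will place waves in the caps $U_k$, $k=2,4,\dots,2M$, with weights $w_k$, and prescribe their shape for $k$ in a set $\mathcal K$. There are two cases.

\emph{Irrational case.} If $\theta/\pi\notin\mathbb Q$, let
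$$M=\Big\lceil \frac{2^J}{h}\Big(\frac{8^J}h\Big)^{\lambda+1}\Big\rceil,\qquad w_k=\frac{\min(k,2M+2-k)}{M+1},\qquad\mathcal K=\{1,\dots,2M+1\}.$$

\emph{Rational case.} If $2\theta/\pi=p/q$ in lowest terms, let $M=2q$, $w_k=1$ and $\mathcal K=\{2,4,\dots,2q\}$. In $2q$ steps $\phi_k$ advances by $p\pi$, so $\sin\phi_k$ changes sign in exactly $p$ of them. Since $\theta$ is not admissible,
\begin{equation}\label{e.close}
\zeta_{k+2q}=e^{i\pi\lambda(q-p)}\zeta_k=\zeta_k,\qquad\text{and hence}\qquad W_{k+4q}=W_k.
\end{equation}
The numbers $\zeta_k$, $s_k$ and $\cot\phi_k$ have period $2q$. So the choices made below for $k\in\mathcal K$ extend periodically to all even $k$.

In both cases $M\le h^{-C}$, and the numbers $k\theta$, $k\in\mathcal K$, are distinct modulo $\pi$. For large $L$, each point lies in at most five of the caps $U_1,\dots,U_{2M+1}$, even after their radii are doubled.

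\emph{Frequencies.} For $\alpha\in\prod_{l=1}^J[4^l,4^l+1]$ and $\nu\in\mathcal P$, put $m_\nu=\nu\cdot\alpha\in[1,2\cdot4^J]$. For $\beta\in\mathbb R^J$ consider the numbers
\begin{equation}\label{e.indep}
\frac{\cot\phi_k}{m_\nu},\qquad\frac{(\nu\cdot\beta)\cot\phi_k}{m_\nu},\qquad\frac{(\nu\cdot\beta)^2\cot\phi_k}{m_\nu}\qquad(k\in\mathcal K,\ \nu\in\mathcal P).
\end{equation}
As analytic functions of $(\phi_0,\alpha,\beta)$ they are linearly independent. Indeed, the poles in $\phi_0$ distinguish the $k$, the polar hyperplanes in $\alpha$ distinguish the $\nu$, and the degree in $\beta$ distinguishes the three types. So for almost every $(\phi_0,\alpha,\beta)$ the numbers \eqref{e.indep} are linearly independent over $\mathbb Q$, as are $\alpha_1,\dots,\alpha_J$, and no $s_k$ vanishes. Fix such a choice.

\emph{The comb.} For $k\in\mathcal K$, use Bertrand's postulate to choose a prime $n_k$ with
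$$\tau_k:=n_ks_k/A\in[1,2].$$
Let $Q=\prod_{k\in\mathcal K}n_k$ and $P=Q/(Ah)$. Let $G(\psi)=\sum_{|\ell|_\infty<Q}\widehat G(\ell)e^{i\ell\cdot\psi}\ge0$ be the product of $d-1$ Fej\'er kernels of order $Q$. Then
\begin{equation}\label{e.fejer}
\sum_{w\in(\mathbb Z/Q)^{d-1}}G\Big(\psi-\frac{2\pi w}Q\Big)=Q^{d-1},\qquad\text{and $G^{2/3}$ has mean at most }CQ^{-\frac{d-1}3}.
\end{equation}

\emph{Gauss sums.} Let $\mathbf b=(3,3^2,\dots,3^J)$. Since $0<\nu\cdot\mathbf b<A\le n_k$, the evaluation of quadratic Gauss sums shows that
$$\mathfrak g_{k,\nu}(\ell):=n_k^{-\lambda}\sum_{z\in(\mathbb Z/n_k)^{d-1}}e^{2\pi i((\nu\cdot\mathbf b)|z|^2-\ell\cdot z)/n_k}$$
has the form $e^{i(u|\ell|^2+u')}$, with real $u,u'$ depending on $k$ and $\nu$. For $R>0$ let $\eta_{\nu,\ell}=R\big(\ell+(\nu\cdot\beta,0,\dots,0)\big)$. Then
$$\frac{|\eta_{\nu,\ell}|^2}{2m_\nu}\cot\phi_k=R^2\,\frac{\cot\phi_k}{2m_\nu}\big(|\ell|^2+2(\nu\cdot\beta)\ell_1+(\nu\cdot\beta)^2\big).$$
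By \eqref{e.indep} and Kronecker's theorem, varying $R$ brings all the coefficients of $|\ell|^2$, $\ell_1$ and $1$ simultaneously as close as we like to any prescribed values modulo $2\pi$. So for any $\varepsilon_0>0$ we can fix $R$ with
\begin{equation}\label{e.talbot}
\Big|\zeta_k\exp\Big(i\frac{|\eta_{\nu,\ell}|^2}{2m_\nu}\cot\phi_k\Big)-\mathfrak g_{k,\nu}(\ell)\Big|\le\varepsilon_0\qquad(k\in\mathcal K,\ \nu\in\mathcal P,\ |\ell|_\infty<Q).
\end{equation}
We take $\varepsilon_0$ small in terms of all the parameters chosen before $R$.

\emph{The poles.} The numbers $\cot\phi_k$, $k\in\mathcal K$, are linearly independent over $\mathbb Q$, and $\sqrt L\,r\to\infty$. For a minimal linear flow on a torus, orbit segments of growing length become dense, uniformly in the starting point. Hence there is $a_*=(1+o(1))r/P$ with
\begin{equation}\label{e.shift}
R\sqrt L\,a_*\cot\phi_k\equiv\frac{2\pi}Q+o(1)\pmod{2\pi}\qquad(k\in\mathcal K).
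\end{equation}

\subsection{The shape of the waves}
For $1\le k\le2M+1$ define
\begin{gather*}
X_{k,\nu}=A^\lambda\Big(\frac hQ\Big)^{d-1}\sum_{j\in\mathbb Z^{d-1}}g\Big(\frac jP\Big)\sum_{|\ell|_\infty<Q}\widehat G(\ell)\,W_k[a_*j,m_\nu,\eta_{\nu,\ell}],\\
v_k=2\operatorname{Re}\sum_{\nu\in\mathcal P}2^{-|\nu|}X_{k,\nu}.
\end{gather*}
The number of terms and their coefficients do not depend on $L$. The point of the next lemma is that its constants do not depend on $s_k$, which may be very small.

\begin{lemma}\label{l.shape}
Let $L$ be large, and let $k\in\mathcal K$, or let $k$ be even in the rational case. Then $|X_{k,\nu}|\le C$ and $|\nabla v_k|\le C8^JL$. Moreover,
$$v_k=v_k^+-\mathcal E_k+O(h)\mathbf 1_{U_k},$$
where $v_k^+$ and $\mathcal E_k$ are nonnegative, are supported in $U_k$, and satisfy
$$\int(v_k^+)^{2/3}d\sigma\le Ch^2r^d,\qquad\mathcal E_k\le C,\qquad|\nabla\mathcal E_k|\le C/r,\qquad\int\mathcal E_k\,d\sigma\ge cr^d.$$
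\end{lemma}

\begin{proof}
Insert \eqref{e.talbot} and sum over $\ell$. For $\varepsilon_0$ small enough,
\begin{equation}\label{e.X}
\Big|X_{k,\nu}-\sum_{j,z}Y_{j,z}e^{i\nu\cdot\Theta_{j,z}}\Big|\le2^{-J}h.
\end{equation}
Here $z\in(\mathbb Z/n_k)^{d-1}$ and, in the coordinates $(\phi,\omega)$ with $a=a_*j$,
\begin{align*}
Y_{j,z}&=\tau_k^{-\lambda}\Big(\frac hQ\Big)^{d-1}g\Big(\frac jP\Big)g\Big(\frac{\phi-\phi_k}r\Big)g\Big(\frac\omega r\Big)G\Big(R\sqrt L\,\omega-\frac{2\pi z}{n_k}\Big)\ge0,\\
\Theta_{j,z}&=L(\phi-\phi_k)\alpha+R\sqrt L\,\omega_1\beta+\frac{2\pi|z|^2}{n_k}\mathbf b.
\end{align*}
Put $v_k^+=\sum Y_{j,z}F(\Theta_{j,z})\ge0$. By \eqref{e.riesz}, $v_k=v_k^+-\sum Y_{j,z}+O(h)$.

We now compute $\sum Y_{j,z}$. Let $y=x'/r$ and $\psi=R\sqrt L\,x'/\sin\phi_k$. By \eqref{e.coord} and \eqref{e.shift}, the sum equals, up to $o(1)$,
$$\tau_k^{-\lambda}\Big(\frac hQ\Big)^{d-1}g\Big(\frac{\phi^0-\phi_k}r\Big)\sum_jg\Big(\frac jP\Big)g\Big(\frac{y-\frac jP\cos\phi_k}{\sin\phi_k}\Big)\sum_zG\Big(\psi-\frac{2\pi j}Q-\frac{2\pi z}{n_k}\Big).$$
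The inner sum depends only on $j$ modulo $Q/n_k$. On each residue class, $j/P$ runs through a grid of mesh $Q/(n_kP)=hs_k/\tau_k$. The product of the two factors $g$ involving $j$ splits over the coordinates into functions of total variation at most $C$. Comparing Riemann sums with integrals, its sum over each class is $(\tau_k/h)^{d-1}(\Gamma_k(y)+O(h))$, where
$$\Gamma_k(y)=s_k^{1-d}\int_{\mathbb R^{d-1}}g(u)\,g\Big(\frac{y-u\cos\phi_k}{\sin\phi_k}\Big)du.$$
This is the density of $\xi\cos\phi_k+\xi'\sin\phi_k$ for independent $\xi,\xi'$ with density $g$. One of the two coefficients has modulus at least $1/\sqrt2$, so $\Gamma_k$ and its gradient are bounded by $C$. As the class of $j$ and the value of $z$ vary, $j+zQ/n_k$ runs once through $(\mathbb Z/Q)^{d-1}$. So \eqref{e.fejer} gives
$$\sum_{j,z}Y_{j,z}=\mathcal E_k+O(h),\qquad\mathcal E_k:=\tau_k^\lambda\,g\Big(\frac{\phi^0-\phi_k}r\Big)\Gamma_k\Big(\frac{x'}r\Big).$$
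The coordinates $(\phi^0,x')$ are asymptotically isometric on $U_k$, so $\mathcal E_k$ has the stated properties.

Now \eqref{e.X} gives $|X_{k,\nu}|\le C$. Since $\nabla\phi^a=\nabla\phi^0+O(r)$, we have $\nabla X_{k,\nu}=iLm_\nu X_{k,\nu}\nabla\phi^0+o(L)$. Summing over $\nu$ gives $|\nabla v_k|\le C8^JL$.

It remains to estimate $v_k^+$. In the coordinates $(\phi,\omega)$ we have $d\sigma\le Cs_k^{d-1}d\phi\,d\omega$. For fixed $\omega$, the mean of $F(\Theta_{j,z})^{2/3}$ over $|\phi-\phi_k|\le r$ tends to $\gamma^J$, uniformly in $\omega$, by Weyl's theorem. Integrating next in $\omega$ and using \eqref{e.fejer},
$$\int\big(Y_{j,z}F(\Theta_{j,z})\big)^{2/3}d\sigma\le C\gamma^Jr^d\big(s_kh^{2/3}/Q\big)^{d-1}.$$
There are at most $C(Pn_k)^{d-1}$ nonzero terms, and $Pn_ks_k/Q=\tau_k/h$. By subadditivity of $u\mapsto u^{2/3}$,
$$\int(v_k^+)^{2/3}d\sigma\le C\gamma^Jh^{-(d-1)/3}r^d\le Ch^2r^d.\qedhere$$
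\end{proof}

\subsection{Cancellation along the great circle}
Let $u$, $u^+$ and $\mathcal E$ be the sums of $w_kv_k$, $w_kv_k^+$ and $w_k\mathcal E_k$ over $k=2,4,\dots,2M$. Let $\chi=\sum_{k=1}^{2M+1}\mathbf 1_{U_k}$. We claim that for large $L$
\begin{equation}\label{e.null}
\Big|\int_{B_\theta(x)}u\,d\sigma\Big|\le Ch\Lambda^{-\lambda-1}\chi(x)+O(L^{-\infty}).
\end{equation}
By Lemma \ref{l.wave}, up to an error $o(L^{-\lambda-1})\chi(x)+O(L^{-\infty})$, the integral equals
$$2\operatorname{Re}\sum_{\nu\in\mathcal P}\frac{2^{-|\nu|}c_*}{i(Lm_\nu)^{\lambda+1}}\sum_{k=2,4,\dots,2M}w_k\big(X_{k-1,\nu}(x)-X_{k+1,\nu}(x)\big).$$
In the rational case the inner sum is $X_{1,\nu}-X_{4q+1,\nu}=0$, by \eqref{e.close}. In the irrational case it is the sum of $(w_{k+1}-w_{k-1})X_{k,\nu}$ over odd $k\in\mathcal K$, which is at most $C\chi/M$ in modulus by Lemma \ref{l.shape}. The whole expression is then at most $C2^JM^{-1}L^{-\lambda-1}\chi$, and \eqref{e.null} follows from the choice of $M$.

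\subsection{Filling the sphere}
For a finite family $\mathcal G$ of rotations, write $\mathcal Sf=h^3\sum_{O\in\mathcal G}f\circ O$.

\begin{lemma}\label{l.pack}
If $h$ is small and $L$ is large, there is a family with $\#\mathcal G\le Ch^{-3}/(Mr^d)$ such that
$$\mathcal S\mathcal E\le1\ \text{ and }\ \mathcal S\chi\le C\ \text{ everywhere},\qquad\int\mathcal S\mathcal E\,d\sigma\ge1-5h.$$
\end{lemma}

\begin{proof}
Let $\chi^*\le5$ be defined like $\chi$, with the radii doubled. By Lemma \ref{l.shape}, $\mathcal E\le C\chi$, $|\nabla\mathcal E|\le C\chi/r$ and $\int\mathcal E\asymp\int\chi^*\asymp Mr^d$. Start with $\lfloor(1-3h)h^{-3}/\int\mathcal E\rfloor$ independent uniformly random rotations. At a fixed point, $\mathcal S\mathcal E$ and $\mathcal S\chi^*$ are sums of independent terms in $[0,Ch^3]$, with means at most $1-3h$ and at most a constant $C_0$, respectively.

Call $x$ \emph{bad} if $\mathcal S\mathcal E(x)>1-h$ or $\mathcal S\chi^*(x)>C_0+1$. By Bernstein's inequality, this has probability at most $Ce^{-c/h}$, also after conditioning on any one rotation. If $x$ is not bad, then on the cap of radius $c_1hr$ about $x$ we have $\mathcal S\chi\le C_0+1$, and so $|\nabla\mathcal S\mathcal E|\le C/r$. For a small constant $c_1$ it follows that $\mathcal S\mathcal E\le1$ on this cap.

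Cover $\bigcup U_k$ by at most $CMh^{-d}$ caps of radius $c_1hr$, with centers $x_l$. Delete every rotation $O$ for which some $O^{-1}x_l$ is bad for the original family. The surviving family satisfies both pointwise bounds, since every point in the support of a surviving $\chi\circ O$ is within $c_1hr$ of a point that is not bad. Because $M\le h^{-C}$, each rotation is deleted with probability at most $CMh^{-d}e^{-c/h}\le h$. So the expected value of $\int\mathcal S\mathcal E$ for the surviving family is at least $(1-h)(1-4h)$.
\end{proof}

\subsection{Proof of Theorem \ref{t.main}(ii)}
For a large constant $C_1$, define
$$\rho=1+(1-C_1h)\Big(\mathcal Su-\int\mathcal Su\,d\sigma\Big).$$
This function is smooth and has integral $1$. Since $\#\mathcal G=O(L^d)$, Lemma \ref{l.wave} gives $\int\mathcal Su\,d\sigma=O(L^{-\infty})$. By Lemmas \ref{l.shape} and \ref{l.pack},
$$\rho=(1-C_1h)\,\mathcal Su^++\rho_0,\qquad\rho_0=1-(1-C_1h)\,\mathcal S\mathcal E+O(h),$$
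where the implied constant does not depend on $C_1$. For $C_1$ large and $h$ small we get $\rho_0\ge0$ and $\int\rho_0\,d\sigma\le Ch$. Thus $\rho$ is a probability density. We check the four conditions.
\begin{enumerate}[(a)]
\item By H\"older's inequality and subadditivity,
$$\int\rho^{2/3}d\sigma\le Ch^{2/3}+\#\mathcal G\cdot h^2\cdot CMh^2r^d\le Ch^{2/3}.$$
\item We have $|\nabla\rho|\le C8^JL\,\mathcal S\chi\le Ch\Lambda\le\Lambda$.
\item By \eqref{e.null} and $\mathcal S\chi\le C$, we have $\big|\int_{B_\theta(x)}(\rho-1)\,d\sigma\big|\le Ch\Lambda^{-\lambda-1}$.
\item For $|\vartheta-\theta|\le1/\Lambda\le1/L$, Lemma \ref{l.wave} and $\mathcal S\chi\le C$ give
$$\int_{B_\vartheta(x)}(\rho-1)\,d\sigma=O(L^{-\lambda-1})=o(1/\Lambda).$$
\end{enumerate}
So for every small $h$ and all sufficiently large $\Lambda$ there is a $(Ch^{2/3},\Lambda)$-density. Proposition \ref{p.transfer} now gives the theorem. \qed

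\end{document}
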